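# Long-lived modes of horizonless black bounces: closed-form spectrum and linear instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the coupled polar perturbations of the Simpson–Visser spacetime, supported by a phantom scalar and non-linear electrodynamics. We reduce them to three wave equations that are regular at the throat. For every value of the regularization parameter, no multipole $l\geq1$ can grow without oscillating. For wormholes close to the black-hole threshold we obtain the long-lived frequencies in closed form. Modes of positive and negative energy are in exact resonance for $l=1$ and $l=4$, and for no other $l\geq 1$. We prove that these two multipoles are linearly unstable, compute their growth rates, and show that the number of growing modes diverges at the threshold. Thus the long-lived modes, so far read as a hint of non-linear instability, already contain an instability at linear order. A suitable charge extends the resonance to each $l\geq5$.

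## I. Introduction

A regular black hole can often be deformed into a horizonless object by increasing the length $\ell$ that removes its singularity. The Simpson–Visser (SV) metric [1] becomes a traversable wormhole, and the Bardeen metric becomes a compact star. Just past the transition both have a stable photon sphere. Waves trapped there decay very slowly, which suggests a non-linear instability [2].

Franzin, Liberati and Vellucci [3] derived the coupled perturbation equations for both families and computed their quasi-normal modes (QNMs). In the horizonless branch numerical difficulties limited them to test fields, for which they found long-lived damped modes.

Yang and Lan [4] have since evolved the coupled axial sector of the SV solution. Bronnikov, Ibadov and Kunz [5] found numerically that its black holes and wormholes are radially unstable. A non-radial polar instability has been reported numerically for a different family, the charged Ellis–Bronnikov wormholes [6]. Abedi [7] obtained equally spaced test-scalar and axial frequencies for near-critical throats that approach two-dimensional anti-de Sitter space (AdS$_2$). To our knowledge, the coupled non-radial polar modes of the SV wormhole have not been determined.

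Here we determine the long-lived ones analytically, near the threshold. In the polar sector the phantom scalar supplies trapped modes of negative energy. When such a mode shares its frequency with one of positive energy, a weak coupling can make the pair unstable. This mechanism is the Krein collision of Hamiltonian mechanics [8]. We show that it occurs for whole towers of dipole and hexadecapole modes, in every SV wormhole sufficiently close to the threshold.

Section II introduces the background and Sec. III the perturbation problem. Section IV contains the instability theorem, its charged extension and a short result on the Bardeen star. The longer derivations are in the Appendices.

## II. Models

The SV line element, with $M,\ell>0$, is

$$
ds^2=-A\,dt^2+\frac{dx^2}{A}+r^2d\Omega_2^2,\qquad r^2=x^2+\ell^2,\qquad A=1-\frac{2M}{r}. \tag{1}
$$

A prime denotes $d/dx$. A subscript $z$ denotes the derivative with respect to the tortoise coordinate, $dz=dx/A$.

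### A. Horizons and photon spheres

For $\ell\leq2M$ there is a horizon at $r=2M$, and we work outside it. For $\ell>2M$ the coordinate $x$ covers the real line. The throat $x=z=0$ is then a stable photon sphere as long as $\ell<3M$. We measure the distance from the threshold by

$$
\epsilon=A(0)=1-\frac{2M}{\ell},\qquad \Omega=\frac1\ell\sqrt{\frac\epsilon2}. \tag{2}
$$

### B. Field sources

We use the source of Ref. [9], which is also that of Refs. [3, 5]:

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[R+2(\partial\psi)^2-4U(\psi)-4\mathcal L(F)\big],\qquad F=\tfrac14F_{\mu\nu}F^{\mu\nu}, \tag{3}
$$

$$
\mathcal L=\frac{6M}5\Big(\frac{2F^5}{\ell^2}\Big)^{1/4},\qquad U=\frac{2M}{5\ell^3}\sin^5\psi,\qquad \psi=\operatorname{arccot}\frac x\ell . \tag{4}
$$

The magnetic charge is $\ell$, so $F=\ell^2/2r^4$. The electromagnetic Lagrangian enters the perturbations only through

$$
N=\frac{4\ell^2\mathcal L_F}{r^2}=\frac{6M\ell^2}{r^3},\qquad \kappa=1+\frac{2F\mathcal L_{FF}}{\mathcal L_F}=\frac32 . \tag{5}
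$$

## III. Study of perturbations

Polar metric perturbations couple to the scalar and to the axial electromagnetic perturbation [3]. We call this the polar sector, and take $l\geq1$ and time dependence $e^{-i\omega t}$.

### A. Full perturbative analysis

Let $j=l(l+1)$ and $n=j-2$, and define

$$
c=\frac{Ax}{r^2}-\frac{A'}2,\qquad D=j-2cx,\qquad h=\frac A{r^2D},\qquad \mathbf e=\begin{pmatrix}\sqrt n\\ \sqrt N\end{pmatrix}. \tag{6}
$$

Since $cx=(x^2/r^2)(1-3M/r)<1$, we have $D>0$ everywhere. Appendix A shows that for $\omega\neq0$ the linearized field equations are equivalent to

$$
\Psi_{zz}+(\omega^2-V)\Psi=0, \tag{7}
$$

$$
\begin{aligned}
V={}&\operatorname{diag}\Big(\frac{r_{zz}}r,\ \frac{(r\sqrt N)_{zz}}{r\sqrt N}+\frac{\kappa jA}{r^2},\ r\,(1/r)_{zz}\Big)+\frac A{r^2}\begin{pmatrix}\mathbf{ee}^T&0\\0&n+N\end{pmatrix}\\
&-2\frac{d}{dz}\left[h\begin{pmatrix}x\,\mathbf{ee}^T&\ell\sqrt j\,\mathbf e\\-\ell\sqrt j\,\mathbf e^T&-2\ell^2c\end{pmatrix}\right].
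\end{aligned} \tag{8}
$$

The three components of $\Psi$ are gravitational, electromagnetic and scalar. For $l=1$ the first is absent. As checks, $V_{11}$ becomes the Zerilli potential as $\ell\to0$, and setting $j=0$ in $V_{33}$ gives the radial potential in Eq. (27) of Ref. [5].

With $\mathsf J=\operatorname{diag}(1,1,-1)$, the matrix $\mathsf JV$ is symmetric. The conserved energy is therefore indefinite, and $\omega^2$ need not be real. The symmetric part of the operator is nevertheless positive, as we prove in Appendix B.

**Lemma 1.** *For each $l\geq1$ there is $c_0>0$, locally uniform in $M/\ell$, such that every compactly supported $\Psi$ satisfies*

$$
\operatorname{Re}\int\big(|\Psi_z|^2+\Psi^\dagger V\Psi\big)dz\ \geq\ c_0\int\Big(|\Psi_z|^2+\frac A{r^2}|\Psi|^2\Big)dz. \tag{9}
$$

A growing mode decays exponentially as $z\to\pm\infty$, and for it the left side equals $\operatorname{Re}(\omega^2)\int|\Psi|^2dz$. This gives a first result.

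**Corollary 1.** *For all $M,\ell>0$, a growing polar mode with $l\geq1$ must have $|\operatorname{Re}\omega|>\operatorname{Im}\omega$.*

### B. Computation of the quasi-normal modes

A wormhole QNM is outgoing at both ends. For $|\arg\omega|<\pi/4$ we impose this as usual, by requiring $\Psi\sim e^{i\omega z}\times\text{const}$ along a ray rotated by $\pi/4$, and likewise at the other end. For $\operatorname{Im}\omega>0$ this means decay on the real axis.

Since $V(-z)=\mathsf JV(z)\mathsf J$, the modes fall into two *reflection classes*, $\Psi(-z)=\pm\mathsf J\Psi(z)$. In one class the first two components obey Neumann conditions at the throat and the scalar obeys a Dirichlet condition. In the other the roles are exchanged.

Set $\ell=1$. The matrix $V/A$ is smooth in $(x,\epsilon)$. Near the throat $A\simeq\epsilon+x^2/2$ and $h'\simeq x/j$, so

$$
V=A\,\big[\mathsf M+x\,\mathsf C+O(\epsilon+x^2)\big], \tag{10}
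$$

$$
\mathsf M=\begin{pmatrix}n&\sqrt{3n}&0\\ \sqrt{3n}&3+\frac32j&0\\0&0&j+1\end{pmatrix},\qquad
\mathsf C=\frac2{\sqrt j}\begin{pmatrix}0&0&-\sqrt n\\0&0&-\sqrt3\\ \sqrt n&\sqrt3&0\end{pmatrix}. \tag{11}
$$

We rotate the first two components so that $\mathsf M$ is diagonal. Its eigenvalues define three channels and three exponents:

$$
m_\pm=\frac{5j+2\pm\sqrt{j^2+68j+4}}4,\qquad m_s=j+1,\qquad \Delta_i=\frac12+\sqrt{\frac14+2m_i}. \tag{12}
$$

All the exponents exceed 2. The first few are listed below.

| $l$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $\Delta_-$ | absent | 2.88 | 4.47 | 6 | 7.51 | 9 |
| $\Delta_s$ | 3 | 4.27 | 5.62 | 7 | 8.39 | 9.79 |
| $\Delta_+$ | 4 | 5.68 | 7.34 | 9 | 10.67 | 12.34 |

With $\theta=\Omega z$ we have $x\simeq2\Omega\tan\theta$ and $A\simeq2\Omega^2\sec^2\theta$, so

$$
V/\Omega^2\simeq\sec^2\theta\,\big[\operatorname{diag}\Delta_i(\Delta_i-1)+4\Omega\tan\theta\;\mathsf C\big]. \tag{13}
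$$

The leading term describes free fields on global AdS$_2$, as in Ref. [7]. Its *throat modes* are $\cos^{\Delta_i}\!\theta\;C_k^{\Delta_i}(\sin\theta)$, where $C_k^{\Delta}$ is a Gegenbauer polynomial. They have frequency $(\Delta_i+k)\Omega$ and parity $(-1)^k$.

The approximation (13) fails near $\theta=\pm\pi/2$, where waves leak to infinity. The next statement, proved in Appendix C, shows that first-order perturbation theory still gives the true QNMs.

**Proposition 1.** *Fix $l$, one of its exponents $\Delta$, and a reflection class. Let $p=\Delta+k$ and $\mu=p\Omega$. Let $I$ be the set of channels with a throat mode $\phi_i$ of frequency $\mu$ in that class, normalized in $L^2(-\frac\pi2,\frac\pi2)$, and put*

$$
\mathsf G_{ii'}=\frac2{p^2}\,\mathsf C_{ii'}\int_{-\pi/2}^{\pi/2}\tan\theta\,\sec^2\theta\;\phi_i\phi_{i'}\,d\theta,\qquad i,i'\in I. \tag{14}
$$

*For any large fixed $R$ and all small $\mu$, the disc $|\omega-\mu|\leq R\Omega\mu$ contains exactly $|I|$ QNMs of that class, counted with multiplicity. They are $\omega=\mu+\Omega\mu\,[\zeta+o(1)]$, where $\zeta$ runs over the eigenvalues of $\mathsf G$. The error tends to zero with $\mu$, uniformly in $k$.*

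## IV. Results

**Theorem 1.** *Let $\ell>2M$ and $k=0,1,2,\dots$. The following hold as $(k+1)\ell\Omega\to0$, uniformly in $k$.*

*(a) For $l=1$ and $l=4$ the SV wormhole has the polar QNMs*

$$
l=1:\quad \omega=(k+4)\Omega\pm i\,\frac{4\sqrt6}{35}\sqrt{(k+1)(k+7)}\;\ell\Omega^2+o\big((k+1)\ell\Omega^2\big), \tag{15}
$$

$$
l=4:\quad \omega=(k+7)\Omega\pm i\,\frac4{143}\sqrt{\frac{15}7}\sqrt{(k+1)(k+13)}\;\ell\Omega^2+o\big((k+1)\ell\Omega^2\big). \tag{16}
$$

*The upper signs give growing solutions of all the linearized field equations. They are smooth across the throat, decay at both infinities and are not pure gauge.*

*(b) For every other fixed $l\geq1$ there are three towers of QNMs, $\omega=(\Delta_i+k)\Omega+o\big((k+1)\ell\Omega^2\big)$.*

*Consequently, there are $\epsilon_0,c_1>0$ such that for $0<\epsilon<\epsilon_0$ each of $l=1$ and $l=4$ has at least $c_1\epsilon^{-1/2}$ growing modes, one of them with $\operatorname{Im}\omega\geq c_1\epsilon^{1/2}/\ell$.*

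**Proof.** *Resonant multipoles.* The matrix $\mathsf C$ only links the scalar to the other channels. Within a reflection class their throat modes have opposite parity. Hence $\mathsf G=0$ unless $\Delta_\pm-\Delta_s$ is an odd integer $d$.

Suppose it is, and let $\nu=\Delta_s-\frac12=\frac12\sqrt{8j+9}$. Then $X=m_\pm-m_s$ equals $d\nu+d^2/2$. By the characteristic equation of $\mathsf M$,

$$
X^2+\Big(1-\frac j2\Big)X-\frac{9j}2=0. \tag{17}
$$

If $\nu$ is irrational, the other root is $-d\nu+d^2/2$. The sum of the roots gives $j=2d^2+2$. Their product then gives $15d^4-11d^2-36=0$, which has no odd integer solution.

If $\nu$ is rational, then $2\nu$ is an odd integer and $X$ is an integer. Equation (17) reads

$$
j=2(X+9)-34+\frac{144}{X+9}.
$$

So $X+9$ is a positive divisor of 144, and $j\in\{2,7,10,20,42,65,112,255\}$. Only 2, 20 and 42 have the form $l(l+1)$, and $8\cdot42+9$ is not a square. This leaves $l=1$ and $l=4$, and proves (b).

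*Growth rates.* In both cases the resonant exponents are $\Delta$ and $\Delta+1$. Overtone $k+1$ of the first meets overtone $k$ of the second at $p=\Delta+k+1$. Let $g$ be the modulus of the entry of $\mathsf C$ that links them.

- For $l=1$ we have $\Delta=3$ and $g=\sqrt6$.
- For $l=4$ we have $\Delta=6$. The eigenvector for $m_-=15$ is $(\sqrt6,-1)/\sqrt7$, so $g=\sqrt{15/7}$. Any mode of the channel $\Delta_+=9$ at this frequency lies in the other reflection class.

Let $\phi$ and $\tilde\phi$ be the normalized modes with exponents $\Delta$ and $\Delta+1$, and let $\sigma=\sqrt{p^2-\Delta^2}$. The usual factorization of the throat operator gives

$$
(\partial_\theta+\Delta\tan\theta)\phi=\sigma\tilde\phi,\qquad(-\partial_\theta+\Delta\tan\theta)\tilde\phi=\sigma\phi .
$$

Thus $\partial_\theta(\phi\tilde\phi)=\sigma(\tilde\phi^2-\phi^2)$. Differentiating the eigenvalue $p^2$ with respect to $\Delta$ at fixed overtone gives $\int\sec^2\theta\,\phi^2=2p/(2\Delta-1)$. In the same way $\int\sec^2\theta\,\tilde\phi^2=2p/(2\Delta+1)$. An integration by parts now yields

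$$
\int\tan\theta\sec^2\theta\;\phi\tilde\phi\,d\theta=\frac\sigma2\int\sec^2\theta\,(\phi^2-\tilde\phi^2)\,d\theta=\frac{2p\sigma}{4\Delta^2-1}. \tag{18}
$$

The matrix $\mathsf G$ is real and antisymmetric, with eigenvalues $\pm4ig\sigma/[p(4\Delta^2-1)]$. These stay away from zero uniformly in $k$. Proposition 1 gives (15) and (16), and taking all $k$ up to a small multiple of $1/(\ell\Omega)$ gives the last assertion.

*The modes are physical.* Appendix A reconstructs smooth metric and matter perturbations from $\Psi$. For $l=4$ the gauge is completely fixed. For $l=1$, the scalar $(2F/\ell^2)^{-1/4}\sin\psi$ is constant on the background, so its perturbation is gauge invariant. By (A8) and (A15), its amplitude is

$$
\frac1r\Big(\frac{\ell\,\Psi_2}{\sqrt N}+\frac{x\,\Psi_3}{\sqrt2}\Big).
$$

The eigenvectors of $\mathsf G$ give $\Psi_2$ and $\Psi_3$ equal weight in the throat, where $|x|\ll\ell$. This amplitude therefore does not vanish identically. ∎

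### A. Is the resonance confined to two multipoles?

The values 1 and 4 are specific to the metric (1). Consider the charged black bounce [10], with $A=1-2M/r+q\ell^2/r^2$ and $\epsilon=A(0)$. It has a source of the form (3) with the same $\psi$ [9], and Eqs. (6)–(8) still apply.

**Corollary 2.** *For each $l\geq5$ there is $q_l\in(0,\frac14)$ such that, for $q=q_l$ and all small $\epsilon>0$, the multipole $l$ has at least a constant times $\epsilon^{-1/2}$ growing modes.*

**Proof.** Set $\ell=1$ and $0\leq q\leq\frac14$. From (A1),

$$
N=\frac{6M}{r^3}+\frac{4q}{r^2}-\frac{8q}{r^4},\qquad \kappa N=\frac{9M}{r^3}+\frac{4q}{r^2}-\frac{16q}{r^4}.
$$

For small $\epsilon$ we have $0<N<5$ and $0<\kappa N<7$, with $\kappa$ bounded away from zero. Also $0<A<1$, $|cr|\leq1$ and $D\geq n\geq28$. Both coefficients in (B2) then exceed $\frac12$, so Lemma 1 holds. For $q>0$, $z^2V$ tends to $j$ times the identity at infinity.

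Near the throat $A\simeq\epsilon+\alpha x^2$, with $\alpha=(1-q)/2$. The limiting throat values are $N_0=3-q$ and $\kappa_0=(9-15q)/(2N_0)$. Equation (10) holds with

$$
\mathsf M=\big[\mathbf{ee}^T+\operatorname{diag}(0,\kappa_0j)\big]\oplus(n+N_0),
$$

and $\mathsf C$ is antisymmetric with off-diagonal block proportional to $\mathbf e$. Now $\Omega^2=\alpha\epsilon$ and $\Delta_i(\Delta_i-1)=m_i/\alpha$, and again $\Delta_i>2$. No eigenvector of the upper block is orthogonal to $\mathbf e$, since it would then be an eigenvector of $\operatorname{diag}(0,\kappa_0j)$.

Appendix C and Eq. (18) therefore give the instability whenever $\Delta_s-\Delta_-=1$. This condition is equivalent to $m_s-m_-=2\alpha(\Delta_s-1)$.

At $q=0$ the left side is the smaller one. For $l=5,6$ this is seen in the table. For $l\geq7$, Eq. (17) gives $m_s-m_-<9<\Delta_s-1$.

At $q=\frac14$ we have $\kappa_0<1$ and $N_0=\frac{11}4$. The characteristic equation shows that $b=n-m_->0$ obeys $b(b+N_0+2)\geq nN_0$. Hence

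$$
(m_s-m_-)^2=(b+N_0)^2\geq N_0m_s>4\alpha m_s>4\alpha^2(\Delta_s-1)^2 .
$$

Continuity in $q$ gives $q_l$. ∎

### B. The Bardeen family

Negative $\kappa$ is known to cause instability at large $l$ [11], and it occurs at the regular centres of non-linear electrodynamics [12]. For the horizonless Bardeen star, with the source used in Ref. [3], the problem already appears at the quadrupole.

**Proposition 2.** *For each $l\geq2$ and every self-adjoint boundary condition at the centre, the horizonless Bardeen solution has polar modes with arbitrarily large growth rates.*

**Proof.** Appendix A applies with $x=r$ and no scalar, and gives the upper block of (8). Here

$$
N=\frac{30M\ell^2r^4}{(r^2+\ell^2)^{7/2}},\qquad D=n+\frac{6Mr^4}{(r^2+\ell^2)^{5/2}},\qquad\kappa=-2+O(r^2).
$$

Thus $V=\operatorname{diag}(j,6-2j)/z^2+O(1)$ at the centre. Since $6-2j<-\frac14$, the sharpness of Hardy's inequality gives a test function of negative energy. Contracting it towards $z=0$ sends the Rayleigh quotient to $-\infty$.

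Near the centre the operator is a bounded perturbation of Bessel operators with compact resolvent, and $V\to0$ at infinity. Its negative spectrum therefore consists of eigenvalues, and these are unbounded below. ∎

## V. Conclusions

Test fields give an incomplete picture of the long-lived modes of the SV wormhole. Once the supporting fields are perturbed, the modes near the threshold form the towers $(\Delta_i+k)\Omega$. For $l=1$ and $l=4$ two towers of opposite energy coincide, and each coincidence produces a growing mode. These trapped waves need no non-linear effect to become unstable.

The result has definite limits. It depends on the source (3), and we have not computed $\epsilon_0$. We have not determined the sign of the much smaller imaginary parts of the non-resonant modes. In the black-hole branch we exclude non-radial growth only for $|\operatorname{Re}\omega|\leq\operatorname{Im}\omega$.

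The new modes also grow more slowly than the leading radial mode of Ref. [5], whose rate stays finite at the threshold. They lie in other multipoles, however, so removing the spherical instability alone would not make the wormhole stable.

## Appendix A: Derivation of the perturbative equations

We keep $A(x)$ general and put $a=A'/2$. The background equations give

$$
N=2-2A+r^2A'',\quad (cr^2)'=1-\frac N2,\quad N'=-\frac{2\kappa Nx}{r^2},\quad \psi'=-\frac\ell{r^2},\quad r^2U_\psi=2\ell a . \tag{A1}
$$

In the Regge–Wheeler gauge, the trace-free angular equation makes the $(t,z)$ block of the metric perturbation trace free. For $l=1$ we impose this as a gauge condition. Omitting the factor $e^{-i\omega t}Y_{lm}$, write

$$
\delta g_{tt}=\delta g_{zz}=H,\qquad\delta g_{tz}=-i\omega Q,\qquad\delta(r^2)=r^2K,\qquad\delta\psi=\chi .
$$

The perturbation of $F_{\mu\nu}$ is its Lie derivative along $w\,e^{-i\omega t}$ times the unit-sphere gradient of $Y_{lm}$. Then $\delta F=-2F\beta$, with $\beta=K+jw$.

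The two mixed angular Ricci equations and the $tz$ equation are (compare Refs. [3, 13])

$$
Q_z=H+A(K+Nw), \tag{A2}
$$

$$
H_z=-\omega^2Q+A\big(K_z+4A\ell\chi/r^2+Nw_z\big), \tag{A3}
$$

$$
r^2K_z=-cr^2K+xH+jQ/2-2A\ell\chi . \tag{A4}
$$

Define $\mathcal Kf=r^2\big(r^{-2}(r^2f)_z\big)_z+\omega^2r^2f-A(n+N)f$. The Maxwell equation, and the scalar equation simplified with (A1)–(A3), are

$$
(r^2Nw_z)_z+\omega^2r^2Nw=A\kappa N\beta,\qquad \mathcal K\chi=-A\ell Nw_z. \tag{A5}
$$

The angular trace of the Ricci equations is

$$
(r^2K_z)_z+\omega^2r^2K=A\big(nK+2H+N\beta+2xNw_z+8\ell c\chi\big). \tag{A6}
$$

We differentiate (A4), use (A2) and (A3), and compare with (A6). This gives

$$
-\omega^2(r^2K-xQ)=ar^2K_z+\Big(\frac j2-A\Big)H-\frac A2(nK+N\beta)-AxNw_z-2A\ell(2c\chi+\chi_z). \tag{A7}
$$

Now change variables by

$$
K=j\xi+2x\eta,\qquad Q=2r^2(\eta+c\xi),\qquad w=v-\xi,\qquad\chi=s-\ell\eta . \tag{A8}
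$$

This is invertible because $r^2K-xQ=r^2D\xi$. Put $\tau=n\xi+Nv$ and $\lambda=\eta-\xi_z$. Equations (A2) and (A4) become

$$
H=2(r^2\eta)_z-2ar^2\eta-2cr^2\lambda-A\tau,\qquad\lambda=h\,(x\tau+2\ell s). \tag{A9}
$$

We shall use the identities

$$
B\equiv(r^2D)'=(n+j+N)x-2cr^2,\qquad h_z=2ah-Bh^2. \tag{A10}
$$

**Gravitational equation.** With $T=(r^2\eta)_z+\omega^2r^2\xi$, Eq. (A7) reads

$$
DT=A\big[(x\tau+2\ell s)_z-xN_zv+(j-2A)\tau+4\ell cs+B\lambda\big].
$$

We subtract $(r^2\lambda)_z$ from $T$ and use (A9) and (A10), obtaining

$$
(r^2\xi_z)_z+\omega^2r^2\xi=E,\qquad E\equiv A\tau-r^2\big[2(xh)_z\tau+4\ell h_zs+xhN_zv\big]. \tag{A11}
$$

**Electromagnetic equation.** Since $\beta=jv+2x\eta$, the first of (A5) becomes

$$
(r^2Nv_z)_z+\omega^2r^2Nv=NE+\kappa jANv-r^2N_z\lambda . \tag{A12}
$$

**Scalar equation.** In the new variables (A3) is

$$
T_z+\omega^2r^2\lambda=\Big(a+\frac{Ax}{r^2}\Big)T+\Big(cr^2\lambda+\frac{A\tau}2\Big)_z+\frac A2\Big[n\eta+(N-j)\lambda+Nv_z+\frac{4A\ell s}{r^2}\Big]. \tag{A13}
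$$

The second of (A5) is

$$
\mathcal Ks=\ell\big[T_z+\omega^2r^2\lambda-2AxT/r^2-An\eta-AN(v_z+\lambda)\big].
$$

Inserting (A13) gives

$$
\mathcal Ks=\ell\big[-cE-A(n+N+2cx)\lambda+aA\tau+AN_zv/2+2A^2\ell s/r^2\big].
$$

By (A9)–(A11) this reduces to

$$
\mathcal Ks=r^2\big[j\ell\,(h_z\tau+hN_zv/2)+4\ell^2(ch)_z\,s\big]. \tag{A14}
$$

Equations (A11), (A12) and (A14) are Eqs. (7) and (8) for

$$
\Psi=r\,\big(\sqrt n\,\xi,\ \sqrt N\,v,\ 2s/\sqrt j\big). \tag{A15}
$$

**Converse.** Equations (A2)–(A5) have a seven-dimensional solution space. For any of these solutions let $\mathcal E^\mu{}_\nu$ be the residual of the linearized Einstein equations. It is diagonal with equal angular entries, and it is conserved because the matter equations hold.

The angular components of the conservation law make the angular entries vanish. For $\omega\neq0$ the time component gives $\mathcal E^t{}_t=0$. The radial component then says that $r^2\sqrt A\,\mathcal E^x{}_x$ is constant. So the full equations have at least six independent solutions.

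By (A8) and (A9), these map injectively into the six-dimensional solution space of (A11), (A12) and (A14). The map is therefore a bijection.

For $l=1$, Eqs. (A12) and (A14) do not involve $\xi$, which is recovered from (A11). If $\omega^2$ is not real, that equation has a decaying solution, because $r^{-2}\partial_zr^2\partial_z$ is self-adjoint with weight $r^2$.

## Appendix B: Proof of Lemma 1

The entries of $V$ linking $\Psi_3$ to the other components are antisymmetric, so they drop out of (9). We may therefore take $\Psi$ real. We integrate the last term of (8) by parts and complete squares, as in the S-deformation method [14]. With $u=x^2h$, the integrand becomes

$$
\begin{aligned}
&r^2n(\xi_z+2xh\tau)^2+r^2N(v_z+2xh\tau)^2+\kappa jAN\Big(v-\frac{2u\tau}j\Big)^2+AP_+\tau^2\\
&\qquad+\Big[\Psi_{3,z}+\Big(\frac{Ax}{r^2}-4\ell^2ch\Big)\Psi_3\Big]^2+\frac A{r^2}P_-\Psi_3^2,
\end{aligned} \tag{B1}
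$$

where

$$
P_+=1+\frac{4u(D-n-N)}D-\frac{4\kappa Nu^2}j,\qquad P_-=n+N+8\ell^2cxh-\frac{16\ell^4c^2h}D . \tag{B2}
$$

For the metric (1), put $b=\ell^2/r^2\in(0,1]$ and $\gamma=1-3M/r\in[-\frac12,1)$. Then

$$
A=\frac{1+2\gamma}3,\qquad N=2b(1-\gamma),\qquad D=j-2(1-b)\gamma,\qquad u=\frac{A(1-b)}D,
$$

$$
P_+=1+\frac{8u\,[(1-b)(1-\gamma)+b\gamma]}D-\frac{6Nu^2}j,\qquad P_-=n+N+\frac{8A(1-b)\gamma\,(bn+N)}{D^2}.
$$

- If $\gamma\geq0$, then $D\geq2[b+(1-b)(1-\gamma)]$, so $D^2\geq8N(1-b)$ and $Nu^2\leq\frac18$. Hence $P_+\geq\frac58$ and $P_-\geq n+N$.
- If $\gamma<0$, then $A\leq\frac13$, $D\geq2$, $u\leq\frac16$ and $N\leq3$. Hence $P_+\geq1-\frac13-\frac14$ and $P_-\geq\frac23(n+N)$.

Since $N$ and $Nu^2$ are bounded, (B1) controls $(A/r^2)[\Psi_1^2+\Psi_2^2+(n+N)\Psi_3^2]$.

For $l=1$ the weight $n+N$ decays at infinity. There $r^2V_{33}/A\to2$, so $V_{33}\geq(A/r^2)(1-CN)$ for some constant $C$. A convex combination of this bound with the previous one controls $A\Psi_3^2/r^2$.

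Finally $|V|\leq CA/r^2$, so a further convex combination controls $|\Psi_z|^2$. ∎

## Appendix C: Proof of Proposition 1

We set $\ell=1$, work on $z\geq0$, and put $\rho=\pi/(2\Omega)-z$. Constants are independent of $\epsilon$ and $k$.

**The potential.** For $0\leq x\leq1$ we have $1/A=1/(\epsilon+x^2/2)+O(1)$, so $z=\Omega^{-1}\arctan(x/2\Omega)+O(x)$. For $\rho$ larger than a fixed $\rho_0$, this gives

$$
x=2\Omega\cot\Omega\rho+O(\rho^{-3}),\qquad A=2\Omega^2/\sin^2\Omega\rho+O(\rho^{-4}).
$$

Hence, by (10),

$$
V=\frac{\Omega^2\operatorname{diag}\Delta_i(\Delta_i-1)}{\sin^2\Omega\rho}+\frac{4\Omega^3\cos\Omega\rho}{\sin^3\Omega\rho}\,\mathsf C+O(\rho^{-4}). \tag{C1}
$$

At large $x$ we have $-\rho=x+2M\ln x+O(1)$. There $V$ is holomorphic for $|\arg(-\rho)|\leq\pi/4$, and in the unrotated basis

$$
V=\rho^{-2}\operatorname{diag}\big(j,\ \tfrac32j+\tfrac34,\ j\big)+O\big(|\rho|^{-3}\ln|\rho|\big). \tag{C2}
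$$

On the whole half-line $A/r^2$ is comparable to $(1+\rho^2)^{-1}$, and $|V|\leq CA/r^2$. Beyond these bounds, we use only Lemma 1, the form of (C1) with $\Delta_i>2$, and the form of (C2) with positive diagonal entries.

Rescale by $y=\mu\rho$, so that the throat is at $Y=\pi p/2$. Write $\omega^2=\mu^2(1+2\mu\zeta/p)$, with $\zeta$ in a fixed disc. Then $\omega=\mu+\Omega\mu[\zeta+O(\mu)]$. For $\mu\rho_0\leq y\leq Y$, Eq. (7) becomes

$$
\Psi_{yy}=\Big[\mathsf W-1+\mu\mathsf U-\frac{2\mu\zeta}p+O(\mu^2y^{-4})\Big]\Psi, \tag{C3}
$$

$$
\mathsf W=\frac{\operatorname{diag}\Delta_i(\Delta_i-1)}{p^2\sin^2(y/p)},\qquad\mathsf U=\frac{4\cos(y/p)}{p^3\sin^3(y/p)}\,\mathsf C .
$$

Uniformly in $p$, we have $\mathsf W=O(y^{-2})$ and $\mathsf U=O(y^{-3})$. At $\mu=0$ the solutions behaving as $y^{\Delta_i}$ are

$$
f_i=\Big(p\sin\frac yp\Big)^{\Delta_i}\,{}_2F_1\Big(\frac{\Delta_i-p}2,\frac{\Delta_i+p}2;\Delta_i+\frac12;\sin^2\frac yp\Big). \tag{C4}
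$$

**Step 1: the outgoing condition.** Fix a small $\delta>0$. On the ray $-y\in\delta+e^{i\pi/4}\mathbb R_+$, the rescaled error in (C2) tends to zero in $L^1$. The Volterra equation for the outgoing solutions then shows that they converge, with their derivatives, to multiples of $\sqrt{-y}\,H^{(1)}_{\nu_i}(-y)$. Here $\nu_i^2-\frac14$ are the diagonal entries in (C2).

At $y=-\delta$ the outgoing condition is thus $\Psi_z=-\mu\mathsf R(\zeta)\Psi$, with $\mathsf R$ bounded and holomorphic. Its limit is diagonal, with entries close to $(\nu_i-\frac12)/\delta$. Since $\nu_i>\frac12$, the Hermitian part of $\mathsf R$ is positive for small $\mu$.

**Step 2: the barrier.** On $|y|\leq\delta$ define

$$
\|\Psi\|_*^2=\int\Big(|\Psi_z|^2+\frac{|\Psi|^2}{1+\rho^2}\Big)dz .
$$

We claim that the left side of (9) controls $\|\Psi\|_*^2$ for functions that vanish only at the inner end $y=\delta$. Take cut-offs with $\vartheta_1^2+\vartheta_2^2=1$. Let $\vartheta_1$ vanish for large $-\rho$, and let $\vartheta_2$ be supported where the leading term of (C2) dominates. Lemma 1 applies to $\vartheta_1\Psi$, and pointwise positivity applies to $\vartheta_2\Psi$. If the cut-offs vary slowly with $\ln|\rho|$, the localization error $\sum_i\vartheta_{i,z}^2|\Psi|^2$ is a small multiple of $|\Psi|^2/\rho^2$. The claim follows.

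The term $\omega^2|\Psi|^2$ contributes at most $C(\delta^2+\mu^2)\|\Psi\|_*^2$. The boundary term $\mu\Psi^\dagger\mathsf R\Psi$ has positive real part. For small $\delta$, the Lax–Milgram theorem therefore gives a unique outgoing solution for each prescribed value at $y=\delta$.

Let $\mathsf F(y;\zeta)$ be the outgoing matrix solution with $\mathsf F(\delta)=\operatorname{diag}f_i(\delta)$. It is holomorphic in $\zeta$, and its columns span the outgoing solutions. The boundary value has an extension supported in $\delta/2\leq y\leq\delta$ with squared norm $O(\mu)$, so $\|\mathsf F\|_*^2=O(\mu)$. The one-dimensional Sobolev inequality and Eq. (7) then give

$$
|\mathsf F|\leq C(|y|+\mu)^{1/2}\quad(|y|\leq\delta),\qquad|\mathsf F_y(\mu\rho_0)|\leq C\mu^{-1/2}. \tag{C5}
$$

**Step 3: the throat.** Take any sequence with $\mu\to0$, and pass to a subsequence along which $1/p$ converges. By (C3) and (C5), a further subsequence of $\mathsf F$ converges in $C^1$ on compact subsets of $(0,\delta]$. The limit solves the unperturbed equation and is $O(y^{1/2})$. This excludes the branches $y^{1-\Delta_i}$, so the limit is $\operatorname{diag}f_i$.

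On $[\delta,Y]$ the perturbation in (C3) has $L^1$ norm $O(\mu)$, and $\mathsf W$ has bounded $L^1$ norm. Gronwall's inequality gives, uniformly in $p$ and $\zeta$,

$$
\mathsf F-\operatorname{diag}f_i\to0\quad\text{in }C^1[y_1,Y]\quad\text{for every }y_1>0. \tag{C6}
$$

It also shows that $f_i^2+f_{i,y}^2$ is bounded above and below on $[\delta,Y]$. The same then holds for $\mathcal N_i=p^{-1}\int_0^Yf_i^2\,dy$.

**Step 4: the frequency condition.** Let $\mathcal B_i[f]$ be $f(Y)$ or $f_y(Y)$, as the reflection class requires in channel $i$. The QNMs are the zeros of $\det\big(\mathcal B_i[\mathsf F_{ii'}]\big)$.

For $i\notin I$, Eq. (C6) shows that row $i$ is $\mathcal B_i[f_i]\delta_{ii'}+o(1)$, with $\mathcal B_i[f_i]\neq0$. By Gauss's formula, $f_i(Y)$ and $-f_{i,y}(Y)$ are the cosine and sine of $\pi(p-\Delta_i)/2$, times factors with a positive limit as $p\to\infty$. Since $p$ advances by integers, $\mathcal B_i[f_i]$ stays away from zero uniformly in $k$.

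For $i\in I$ we have $\mathcal B_i[f_i]=0$, and we use Green's identity:

$$
\big[f_{i,y}\mathsf F_{ii'}-f_i\mathsf F_{ii',y}\big]_{\mu\rho_0}^{Y}=\mu\int_{\mu\rho_0}^Yf_i\Big[\Big(\frac{2\zeta}p-\mathsf U+O(\mu y^{-4})\Big)\mathsf F\Big]_{ii'}dy .
$$

The upper boundary term is $\mathcal B_i[\mathsf F_{ii'}]$ times a factor of modulus bounded above and below. By (C5) and $\Delta_i>2$, the lower boundary term and the remainder are both $o(\mu)$.

The integrand $f_i\mathsf{UF}$ is $O(y^{\Delta_i-5/2})$ near zero and $O(y^{-3})$ at large $y$. So (C6) and dominated convergence apply. After division by $\mu$ and by that factor, row $i$ is

$$
2\zeta\mathcal N_i\delta_{ii'}-\int_0^Yf_i\,\mathsf U_{ii'}f_{i'}\,dy+o(1).
$$

For $i,i'\in I$, substitute $y=p(\frac\pi2-\theta)$. The integrand in (14) is even whenever $\mathsf C_{ii'}\neq0$, so these entries equal $2\sqrt{\mathcal N_i\mathcal N_{i'}}\,(\zeta-\mathsf G)_{ii'}+o(1)$.

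All entries are bounded, and the limiting matrix is block triangular. Up to a non-zero factor, its determinant is $\det(\zeta-\mathsf G)+o(1)$, uniformly in $k$ and $\zeta$. Rouché's theorem gives the frequencies. When the eigenvalues of $\mathsf G$ stay separated, the null vectors approach its eigenvectors. ∎

## References

1. A. Simpson and M. Visser, JCAP 02 (2019) 042, arXiv:1812.07114.
2. V. Cardoso, L. C. B. Crispino, C. F. B. Macedo, H. Okawa and P. Pani, Phys. Rev. D 90, 044069 (2014).
3. E. Franzin, S. Liberati and V. Vellucci, arXiv:2310.11990.
4. H. Yang and C. Lan, arXiv:2603.20594.
5. K. A. Bronnikov, R. Ibadov and J. Kunz, arXiv:2611.08322.
6. J. L. Blázquez-Salcedo, L. M. González-Romero, F. S. Khoo, J. Kunz and P. Navarro Moreno, arXiv:2607.18399.
7. J. Abedi, arXiv:2610.40631.
8. R. S. MacKay, "Stability of equilibria of Hamiltonian systems", in *Nonlinear Phenomena and Chaos*, ed. S. Sarkar (Hilger, 1986).
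9. K. A. Bronnikov and R. K. Walia, Phys. Rev. D 105, 044039 (2022).
10. E. Franzin, S. Liberati, J. Mazza, A. Simpson and M. Visser, JCAP 07 (2021) 036.
11. C. Moreno and O. Sarbach, Phys. Rev. D 67, 024028 (2003).
12. A. De Felice and S. Tsujikawa, Phys. Rev. Lett. 134, 081401 (2025).
13. U. H. Gerlach and U. K. Sengupta, Phys. Rev. D 19, 2268 (1979).
14. A. Ishibashi and H. Kodama, Prog. Theor. Phys. 110, 901 (2003).
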